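\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Ks}{\mathcal{K}^{\star}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
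\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}

\title{MaxWeight Scheduling: A Short Proof of the Heavy Traffic Limit
for Unscaled Queue-Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized switch serves several flows in discrete time under the
MaxWeight algorithm. Singh and Stolyar proved that, as the load becomes
critical, the stationary unscaled queue-differential process converges to a
positive Harris recurrent Markov chain, and the service given to each flow
stays smooth. We give a shorter, self-contained proof of both results in
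their full generality, without complete resource pooling. Flow balance shows
that the stationary laws of the queue-differential are almost invariant for
the limiting chain. Doeblin's argument shows that tight, almost invariant laws
form a Cauchy sequence. The proof yields convergence in total variation, and
smoothness with a rate.
\end{abstract}

\section{Introduction}

Consider a channel that is shared, slot by slot, among several data flows.
Each flow asks for a certain long-run rate, and it also asks not to be left
without service for long. The first request can be met by giving each flow a
virtual queue, fed at the required rate, and serving the queues by the
MaxWeight algorithm. The second is more delicate. When the vector of rates
approaches a point $\blambda^\star$ on the outer boundary of the rate region,
the queues become long, and one might expect the gaps in service to become
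long as well.

Singh and Stolyar \cite{SS} showed that the gaps do not grow. They project the
weighted queue length vector, without rescaling it, on the subspace orthogonal
to the normal cone of the rate region at $\blambda^\star$. The projection
$\bY$ is called the \emph{queue-differential}. Their main theorem states that
an explicit Markov chain $\bY^\star$ is positive Harris recurrent, and that
the stationary law of $\bY$ converges to that of $\bY^\star$. From this they
deduce that the service process is asymptotically smooth.

This paper gives a simpler proof. The argument of \cite{SS}, the only earlier
one we know of, works by locating the queue length vector. It shows that this
vector tends to infinity, stays near the normal cone, and moves away from the
relative boundary of the cone. Weak limit points are then identified by a
construction on a common probability space, which has to avoid the
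discontinuities of the scheduling rule. The proof also calls on Hajek's drift
bound, the petite-set and non-evanescence criteria of Meyn and Tweedie, and
Nummelin splitting. It is carried out under \emph{complete resource pooling}
(CRP), where the cone is a ray, and is then adapted to the general case.

Here we never locate the queue length vector. In steady state, the work that
enters equals the work that leaves. This one identity shows that little
service is wasted and that nearly all decisions lie on the face of the rate
region determined by $\blambda^\star$. A MaxWeight decision that lies on this
face is automatically the decision of $\bY^\star$. So one step of $\bY^\star$
barely changes the stationary law of $\bY$ \emph{in total variation}. In that
norm the discontinuities of the scheduling rule are harmless, and a few lines
show that tight laws with this property converge (Lemma~\ref{lem-doeblin}).
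The same lemma supplies all the stationary distributions we need. Smoothness
follows from a direct first moment estimate. The dimension of the cone plays
no role, and no theorem on the stability of Markov chains is quoted.

Several ingredients come from earlier work. MaxWeight and its quadratic
Lyapunov function are due to Tassiulas and Ephremides \cite{TE}, and the
generalized switch to Stolyar \cite{St}. Regularity of service under a
modified MaxWeight rule is studied in \cite{LLE}. The model, the chain
$\bY^\star$, and the use of the arrival density to obtain small sets are taken
from \cite{SS}. So is the derivation of tightness from the quadratic drift;
under CRP, tightness goes back to Eryilmaz and Srikant \cite{ES}. The flow
balance estimate, Lemma~\ref{lem-balance}, is a standard step of the drift
method of \cite{ES}, which Hurtado-Lange and Maguluri \cite{HM} extended to
generalized switches without CRP. Those papers use it to compute moments of
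scaled queue lengths. A qualitative form of it is used in
\cite[Lemmas 12 and 22]{SS}, as a means of locating the queue length vector.

On the Markov chain side, the cancellation in Lemma~\ref{lem-doeblin} is
Doeblin's; a localized form close to ours appears in Ca\~nizo and Mischler
\cite[Section 3]{CM}. Lemma~\ref{lem-harris} is a version of a criterion of
Meyn and Tweedie \cite{MT}, proved here with Krylov--Bogolyubov averages. We
also use the familiar fact that a chain preserves domination by a multiple of
its stationary law; see, e.g., \cite{Fo}. Our contribution is to show that
these elementary pieces suffice once the comparison with $\bY^\star$ is made
in total variation.

Sections~\ref{sec-model} and~\ref{sec-mw} set up the model and the asymptotic
regime, and Section~\ref{sec-results} presents the results.
Sections~\ref{sec-geometry} and~\ref{sec-mc} prove the facts we need about the
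rate region and about Markov chains. Sections~\ref{sec-queue}
and~\ref{sec-balance} contain the steady-state estimates. Both theorems are
proved in Section~\ref{sec-limit}.

\subsection{Basic notation}

We mostly keep the notation of \cite{SS}. Vectors are bold, and $\be_i$ is the
$i$-th unit vector. Inequalities, positive parts and products $\bx\by$ of
vectors are componentwise, while $\bx\cdot\by$ is the scalar product. We write
$\|\bx\|$ for the Euclidean norm, $\|\bx\|_1=\sum_i|x_i|$, and $[\bx,\by]$ for
the rectangle with corners $\bx\le\by$.

For a finite signed measure $\sigma$ with Jordan decomposition
$\sigma^+-\sigma^-$, the total variation norm $\tv{\sigma}$ is the mass of
$\sigma^++\sigma^-$. This norm is complete, and it does not increase under a
measurable map or a Markov transition function. The letter $C$ denotes finite
constants that may change from line to line, but depend neither on the index
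$n$ of the system nor on the time horizon $T$.

\section{System model}
\label{sec-model}

There are $N$ flows and finitely many service decisions. In slot
$t=0,1,\ldots$ the scheduler picks a decision $k(t)$, which produces a random
service vector $\bS(t)\ge\bzero$. Given the past and $k(t)=k$, the law of
$\bS(t)$ depends only on $k$, has finite support, and has mean $\bmu^k$. The
vectors $\bmu^k$ are distinct and non-zero, and every flow has positive mean
service under some decision. Let $\bS^{\max}$ be the componentwise maximum of
all possible service vectors.

Service is followed by the arrival of a vector $\bA(t)$ of new work,
independent of everything that precedes it. The vectors $\bA(t)$ have a common
density $f$ and mean $\blambda$. For some $\bA^{\max}>\bS^{\max}$,
\begin{equation}
\label{eq-density}
0<\delta_*\le f\le\delta^*<\infty \ \text{ on } [\bzero,\bA^{\max}],
\qquad f=0 \ \text{ elsewhere.}
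\end{equation}
The queue length vector $\bQ(t)\in\R^N_+$ obeys
\begin{equation}
\label{eq-dynamics}
\bQ(t+1)=(\bQ(t)-\bS(t))^+ +\bA(t)=\bQ(t)+\bA(t)-\bS(t)+\bU(t),
\end{equation}
where $\bU(t)=(\bS(t)-\bQ(t))^+$ is the wasted service.

\section{MaxWeight scheduling. Heavy traffic regime}
\label{sec-mw}

\subsection{The MaxWeight rule}

Fix a vector of weights $\bgamma>\bzero$. MaxWeight picks
\[
k(t)\in\argmax_k\ (\bgamma\bQ(t))\cdot\bmu^k .
\]
Ties are resolved by an arbitrary measurable, possibly randomized, rule based
on the current state. Thus $\bQ(\cdot)$ is a Markov chain.

The \emph{rate region} $\bV$ is the polytope of those $\bv\in\R^N_+$ that are
bounded above by a convex combination of the $\bmu^k$. Hence
\begin{equation}
\label{eq-support}
\max_k\ \bx\cdot\bmu^k=\max_{\bv\in\bV}\ \bx\cdot\bv
\qquad\text{for all }\bx\ge\bzero .
\end{equation}

\subsection{Heavy traffic regime}

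Take a sequence of MaxWeight systems, marked by a superscript $(n)$, that
differ only in their arrival densities $f^{(n)}$. These satisfy
\eqref{eq-density} with the same constants and converge uniformly to a density
$f^\star$, which then also satisfies \eqref{eq-density}. Each mean
$\blambda^{(n)}$ lies in the interior of $\bV$. The mean $\blambda^\star$ of
$f^\star$ satisfies $\blambda^\star>\bzero$ and is a maximal element of $\bV$
for the componentwise order. Put
\[
\epsilon_n=\|\blambda^{(n)}-\blambda^\star\|,
\qquad\text{so that }\epsilon_n\to0 .
\]

The normal cone of $\bV$ at $\blambda^\star$ is
\[
\bnu=\{\bx:\ \bx\cdot(\bv-\blambda^\star)\le0\text{ for all }\bv\in\bV\}.
\]
It may have any dimension. Let $\bnu_\perp$ be the subspace orthogonal to
$\bnu$, and let $\Pi$ be the orthogonal projection on $\bnu_\perp$.

\section{Main results}
\label{sec-results}

Each chain $\bQ^{(n)}(\cdot)$ has a unique stationary distribution
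(Lemma~\ref{lem-drift}). In the stationary $n$-th system, define the
queue-differential and the cumulative service by
\[
\bY^{(n)}(t)=\Pi\big(\bgamma\bQ^{(n)}(t)\big),
\qquad
\bG^{(n)}(T)=\sum_{t=1}^T\bS^{(n)}(t),
\]
and let $\Gamma^{(n)}$ be the law of $\bY^{(n)}(0)$.

The central result is Theorem~\ref{th-limit}, stated in
Section~\ref{sec-limit} after the chain $\bY^\star(\cdot)$ is defined. It says
that $\bY^\star(\cdot)$ is positive Harris recurrent and that $\Gamma^{(n)}$
converges to its stationary distribution. This is \cite[Theorem 21]{SS} in the
general setting of \cite[Section 10]{SS}, with total variation convergence in
place of weak convergence. The other result is \cite[Theorem 2]{SS}, with a
rate added.

\begin{definition}[\cite{SS}]
The service process is \emph{asymptotically smooth} if, for every flow $i$,
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \PP\big(G_i^{(n)}(T)=0\big)=0 .
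\]
\end{definition}

\begin{theorem}
\label{th-smooth}
In the regime of Section~\ref{sec-mw}, for all $n$, $i$ and $T\ge1$,
\[
\lambda_i^\star\,\PP\big(G_i^{(n)}(T)=0\big)
\le \E\big\|T^{-1}\bG^{(n)}(T)-\blambda^\star\big\|
\le C\big(T^{-1/2}+\epsilon_n\big).
\]
In particular, the service process is asymptotically smooth.
\end{theorem}

Its proof closes Section~\ref{sec-limit}.

\section{The rate region near $\blambda^\star$}
\label{sec-geometry}

Define the critical face and the set of decisions on it by
\[
\bV^\star=\bV\cap(\blambda^\star+\bnu_\perp),
\qquad
\Ks=\{k:\ \bmu^k\in\bV^\star\}.
\]

\begin{lemma}
\label{lem-geometry}
(i) There is a vector $\bw>\bzero$ in $\bnu$ such that, for $\bv\in\bV$, the
non-negative number $\bw\cdot(\blambda^\star-\bv)$ is zero exactly when
$\bv\in\bV^\star$.

(ii) There is $\delta>0$ such that, for all large $n$, we have
$\blambda^{(n)}+\bu\in\bV$ whenever $\bu\in\bnu_\perp$ and $\|\bu\|\le\delta$.
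\end{lemma}

\begin{proof}
Describe $\bV$ by finitely many linear inequalities, and let
$\ba_1,\ldots,\ba_J$ be the outer normals of those that are tight at
$\blambda^\star$. By Farkas' lemma they generate $\bnu$, so $\bnu_\perp$
consists of the vectors orthogonal to every $\ba_j$. For some $\delta>0$, the
other inequalities hold at every $\bx$ with
$\|\bx-\blambda^\star\|\le2\delta$. For such $\bx$,
\begin{equation}
\label{eq-local}
\bx\in\bV\iff \ba_j\cdot(\bx-\blambda^\star)\le0\ \text{ for all }j .
\end{equation}
This gives (ii) as soon as $\epsilon_n\le\delta$.

For (i), take $\bw=\sum_j\ba_j$. For small $s>0$ we have
$\blambda^\star-s\be_i\in\bV$, because $\blambda^\star>\bzero$, and
$\blambda^\star+s\be_i\notin\bV$, by maximality. By \eqref{eq-local}, the
$i$-th components of the $\ba_j$ are all non-negative and not all zero. So
$\bw>\bzero$. For $\bv\in\bV$, the number $\bw\cdot(\blambda^\star-\bv)$ is
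the sum of the non-negative terms $\ba_j\cdot(\blambda^\star-\bv)$, and these
all vanish exactly when $\bv-\blambda^\star\in\bnu_\perp$.
\end{proof}

The proof works for any combination $\bw$ of the $\ba_j$ with strictly
positive coefficients, that is, for any $\bw$ in the relative interior of
$\bnu$. So $\bV^\star$ is the face used in \cite[Section 10]{SS}. Taking
$\bx=\bw$ in \eqref{eq-support} shows that $\Ks$ is not empty.

\section{Two facts on general-state-space Markov chains}
\label{sec-mc}

Let $\Phi(\cdot)$ be a Markov chain with transition function $P$ on a closed
subset of a Euclidean space. A set $D$ is \emph{small} if there are an integer
$m\ge1$ and a non-zero measure $\phi$ such that $P^m(\bx,\cdot)\ge\phi$ for
all $\bx\in D$. The chain is \emph{positive Harris recurrent} if it has a
stationary distribution $\pi$ and, from every initial state, each set of
positive $\pi$-measure is almost surely visited infinitely often.

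\begin{lemma}
\label{lem-doeblin}
Suppose that bounded sets are small. Let $(\pi_n)$ be a tight sequence of
probability measures with $\tv{\pi_nP-\pi_n}\to0$. Then $P$ has a unique
stationary distribution $\pi$, and $\tv{\pi_n-\pi}\to0$.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose a compact set $D$ with $\pi_n(D)\ge1-\eta$ for all $n$.
Take $m$ and $\phi$ for this set, and let $\alpha>0$ be the mass of $\phi$. We
claim that every difference $\sigma=\pi_n-\pi_{n'}$ satisfies
\begin{equation}
\label{eq-doeblin}
\tv{\sigma}\le2\eta+\frac m\alpha\,\tv{\sigma P-\sigma}.
\end{equation}
The measures $\sigma^+$ and $\sigma^-$ have the same mass $d=\tv{\sigma}/2$,
and we may assume $d>\eta$. Since $\sigma^+\le\pi_n$ and
$\sigma^-\le\pi_{n'}$, each of them gives $D$ mass at least $d-\eta$. So
$\sigma^+P^m$ and $\sigma^-P^m$ both dominate $(d-\eta)\phi$. This common part
cancels in their difference $\sigma P^m$, and therefore
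\[
2\alpha(d-\eta)\le\tv{\sigma}-\tv{\sigma P^m}
\le\tv{\sigma P^m-\sigma}\le m\tv{\sigma P-\sigma}.
\]
This is \eqref{eq-doeblin}.

As $n,n'\to\infty$, the last term of \eqref{eq-doeblin} tends to zero. Since
$\eta$ is arbitrary, $(\pi_n)$ is Cauchy. Its limit $\pi$ satisfies
$\pi P=\lim\pi_nP=\pi$. If $\pi'$ is also stationary, the same argument shows
that $\pi,\pi',\pi,\pi',\ldots$ converges, so $\pi'=\pi$.
\end{proof}

\begin{lemma}
\label{lem-harris}
Suppose that bounded sets are small and that, for each $\bx$, the averages
$\pi_{\bx,T}=T^{-1}\sum_{t=0}^{T-1}P^t(\bx,\cdot)$, $T\ge1$, are tight. Then
the chain is positive Harris recurrent, and $\pi_{\bx,T}$ converges in total
variation to its unique stationary distribution $\pi$.
\end{lemma}

\begin{proof}
Since $\tv{\pi_{\bx,T}P-\pi_{\bx,T}}\le2/T$, Lemma~\ref{lem-doeblin} gives
$\pi$ and the convergence. Let $\pi(H)>0$, and let $F$ be the event that $H$
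is visited infinitely often. For every $\bx$,
\[
\PP_{\bx}(F)\ge\limsup_{t\to\infty}P^t(\bx,H)\ge\pi(H).
\]
By the Markov property, $\PP_{\bx}(F\mid\Phi(0),\ldots,\Phi(t))\ge\pi(H)$ for
all $t$. By L\'evy's zero-one law, these conditional probabilities converge
almost surely to the indicator of $F$. Hence $\PP_{\bx}(F)=1$.
\end{proof}

\section{Queue length process}
\label{sec-queue}

From now on we drop the superscript $(n)$ from random variables inside proofs.

\begin{lemma}
\label{lem-Qsmall}
For each $n$, bounded sets are small for $\bQ^{(n)}(\cdot)$.
\end{lemma}

\begin{proof}
Let $\eta=\min_iA_i^{\max}/3$ and fix any $R\ge\max_iA_i^{\max}$. Suppose that
$\bQ(t)=\bq$ with $\|\bq\|_1\le R$. By \eqref{eq-support}, the chosen decision
has a possible service outcome $\bv$ with
$(\bgamma\bq)\cdot\bv\ge(\bgamma\bq)\cdot\blambda^\star$. Since
$q_i,v_i\le R$, the work removed by this outcome is
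\[
\sum_i\min(q_i,v_i)\ge\frac{\bq\cdot\bv}{R}\ge c\|\bq\|_1,
\qquad
c=\frac{\min_i\gamma_i\lambda_i^\star}{R\max_i\gamma_i}\in(0,1).
\]
There are finitely many decisions and outcomes. So, with probability at least
some $\beta>0$ not depending on $\bq$, this outcome occurs and
$\|\bA(t)\|_1\le c\eta$. In that case
\[
\|\bQ(t+1)\|_1\le(1-c)\|\bq\|_1+c\eta\le R .
\]
Choose $m$ with $(1-c)^mR\le\eta$. Iterating, we see that if
$\|\bQ(0)\|_1\le R$, then $\|\bQ(m)\|_1\le2\eta$ with probability at least
$\beta^m$. Given this event, $\bQ(m+1)$ has density at least $\delta_*$ on the
cube $[2\eta,3\eta]^N$, by \eqref{eq-density} and \eqref{eq-dynamics}.
\end{proof}

One drift inequality gives both the stability of each system and the tightness
of $(\Gamma^{(n)})$.

\begin{lemma}
\label{lem-drift}
Each chain $\bQ^{(n)}(\cdot)$ is positive Harris recurrent, with a unique
stationary distribution. In steady state, $\E\|\bQ^{(n)}(0)\|<\infty$ and
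$\E\|\bY^{(n)}(0)\|\le C$.
\end{lemma}

\begin{proof}
Put $L(\bq)=\frac12\sum_i\gamma_iq_i^2$,
$b=\sum_i\gamma_i(A_i^{\max})^2$, and
\[
g_n(\bq)=\max_{\bv\in\bV}\ (\bgamma\bq)\cdot(\bv-\blambda^{(n)}).
\]
For numbers $q,s,a\ge0$ we have $((q-s)^++a)^2\le q^2-2q(s-a)+s^2+a^2$.
Together with \eqref{eq-support}, this gives
\[
\E\big[L(\bQ(t+1))-L(\bQ(t))\mid\bQ(t)\big]\le b-g_n(\bQ(t)).
\]
Start the chain at $\bq$ and sum over $t<T$. In the notation of
Lemma~\ref{lem-harris}, we obtain
\begin{equation}
\label{eq-average}
\int g_n\,d\pi_{\bq,T}\le b+L(\bq)/T .
\end{equation}
The region $\bV$ contains a ball of some radius $r_n>0$ around
$\blambda^{(n)}$, so $g_n(\bq)\ge r_n\|\bgamma\bq\|$. Hence the averages are
tight, and Lemmas~\ref{lem-harris} and~\ref{lem-Qsmall} give the first
assertion.

In \eqref{eq-average}, replace $g_n$ by $\min(g_n,M)$, let $T\to\infty$, and
then let $M\to\infty$. This shows that $\E g_n(\bQ(0))\le b$ in steady state.
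In particular, $\E\|\bQ(0)\|$ and $\E\|\bY(0)\|$ are finite for every $n$. For
all large $n$, Lemma~\ref{lem-geometry}(ii) gives
$g_n(\bq)\ge\delta\|\Pi(\bgamma\bq)\|$, and so $\E\|\bY(0)\|\le b/\delta$.
\end{proof}

\section{Steady-state flow balance}
\label{sec-balance}

\begin{lemma}
\label{lem-balance}
In steady state,
$\ \PP\big(k^{(n)}(0)\notin\Ks\big)+\E\|\bU^{(n)}(0)\|\le C\epsilon_n$.
\end{lemma}

\begin{proof}
Taking expectations in \eqref{eq-dynamics} gives
$\E\bmu^{k(0)}=\blambda^{(n)}+\E\bU(0)$. With $\bw$ from
Lemma~\ref{lem-geometry}(i), it follows that
\[
\E\big[\bw\cdot(\blambda^\star-\bmu^{k(0)})\big]+\E\big[\bw\cdot\bU(0)\big]
=\bw\cdot(\blambda^\star-\blambda^{(n)})\le\|\bw\|\epsilon_n .
\]
Both random variables on the left are non-negative. The first is at least a
positive constant when $k(0)\notin\Ks$, because there are finitely many
decisions. The second is at least $(\min_iw_i)\|\bU(0)\|$.
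\end{proof}

\section{Limit of the queue-differential process}
\label{sec-limit}

The limiting chain $\bY^\star(\cdot)$ of \cite{SS} lives on $\bnu_\perp$. In
state $\by$ it picks a decision in $\argmax_{k\in\Ks}\by\cdot\bmu^k$, with an
arbitrary rule for ties as in Section~\ref{sec-mw}. It draws a service vector
$\bS$ according to that decision and an independent vector $\bA^\star$ with
density $f^\star$, and moves to
\begin{equation}
\label{eq-Ystar}
\by+\Pi\big(\bgamma(\bA^\star-\bS)\big).
\end{equation}
Let $\tilde P$ be its transition function. Write $B_R$ for the closed ball of
radius $R$ around $\bzero$ in $\bnu_\perp$, and $\sL_R$ for Lebesgue measure
on $\bnu_\perp$ restricted to $B_R$. (If $\bnu_\perp=\{\bzero\}$, then $\sL_R$
is the unit mass and the next lemma is trivial.)

\begin{lemma}
\label{lem-Ysmall}
(i) Each $\tilde P(\by,\cdot)$ has a bounded density and bounded support.

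(ii) For every $R>0$ there are $m\ge1$ and $c>0$ such that
$\tilde P^m(\by,\cdot)\ge c\,\sL_R$ for all $\by\in B_R$. In particular,
bounded sets are small.
\end{lemma}

\begin{proof}
The vector $\bgamma(\bA^\star-\bS)$ has a bounded density with bounded support
in $\R^N$. The density of its projection is obtained by integrating over the
directions orthogonal to $\bnu_\perp$. This proves (i).

Whatever the value of $\bS$, the density of $\bgamma(\bA^\star-\bS)$ is at
least $\delta_*/\prod_i\gamma_i$ on the rectangle
$[\bzero,\bgamma(\bA^{\max}-\bS^{\max})]$. For small $s>0$, the point $s\bw$
is interior to this rectangle, and $\Pi(s\bw)=\bzero$. So there are $r,c_0>0$,
not depending on $\by$, such that the increment in \eqref{eq-Ystar} has
density at least $c_0$ on $B_r$. The increment over $m\ge2$ steps then has
density at least $c_0^m$ times the $m$-fold convolution of the indicator of
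$B_r$. This convolution is continuous, and it is positive in the interior of
$B_{mr}$. Taking $mr>2R$ proves (ii).
\end{proof}

The next lemma is the key step. It compares one move of $\bY^{(n)}(\cdot)$
with one move of $\bY^\star(\cdot)$, treating wasted service as a small shift
of the arrivals. Let
\[
\Delta_n(\bq)=
\big\|\PP\big(\bY^{(n)}(1)\in\cdot\mid\bQ^{(n)}(0)=\bq\big)
-\tilde P\big(\Pi(\bgamma\bq),\cdot\big)\big\|_{\mathrm{TV}},
\]
and let $\theta_n=\E\Delta_n(\bQ^{(n)}(0))$ in steady state.

\begin{lemma}
\label{lem-step}
As $n\to\infty$, $\theta_n\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq-dynamics}, $\bQ(1)$ has a density, and by stationarity so does
$\bQ(0)$. Since the $\bmu^k$ are distinct, MaxWeight ties occur only on
finitely many hyperplanes. We may therefore restrict attention to states $\bq$
with a unique MaxWeight decision $k$.

Suppose that $k\in\Ks$, and put $\by=\Pi(\bgamma\bq)$. For every other
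$l\in\Ks$ we have $\bmu^k-\bmu^l\in\bnu_\perp$, so
\[
\by\cdot(\bmu^k-\bmu^l)=(\bgamma\bq)\cdot(\bmu^k-\bmu^l)>0 .
\]
Thus the limiting chain in state $\by$ also picks $k$, and its service vector
has the same law as $\bS(0)$. By \eqref{eq-dynamics},
\[
\bY(1)=\by+\Pi\big(\bgamma(\bA(0)+\bU(0)-\bS(0))\big).
\]
This is \eqref{eq-Ystar} with $\bA^\star$ replaced by $\bA(0)+\bU(0)$. Given
$\bq$ and $\bS(0)$, the vector $\bU(0)$ is fixed, and $\bA(0)+\bU(0)$ has
density $f^{(n)}(\cdot-\bU(0))$. Hence $\Delta_n(\bq)$ is at most the
conditional mean of $\|f^{(n)}(\cdot-\bU(0))-f^\star\|_{L^1}$ given
$\bQ(0)=\bq$.

If $k\notin\Ks$, we use $\Delta_n(\bq)\le2$. Altogether,
\[
\theta_n\le2\,\PP\big(k(0)\notin\Ks\big)+\|f^{(n)}-f^\star\|_{L^1}
+\E\|f^\star(\cdot-\bU(0))-f^\star\|_{L^1}.
\]
The first term tends to zero by Lemma~\ref{lem-balance}, and the second by
uniform convergence on $[\bzero,\bA^{\max}]$. The third tends to zero by
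bounded convergence, since translation is continuous in $L^1$ and
$\bU(0)\to\bzero$ in probability by Lemma~\ref{lem-balance}.
\end{proof}

\begin{theorem}
\label{th-limit}
In the regime of Section~\ref{sec-mw}, the chain $\bY^\star(\cdot)$ is
positive Harris recurrent, with a unique stationary distribution
$\Gamma^\star$, and
\[
\tv{\Gamma^{(n)}-\Gamma^\star}\to0 .
\]
Moreover, for each $T$, the stationary law of
$(\bY^{(n)}(0),\ldots,\bY^{(n)}(T))$ converges in total variation to the
stationary law of $(\bY^\star(0),\ldots,\bY^\star(T))$.
\end{theorem}

\begin{proof}
\emph{Convergence.} The sequence $(\Gamma^{(n)})$ is tight by
Lemma~\ref{lem-drift}. Both $\bY(0)$ and $\bY(1)$ have law $\Gamma^{(n)}$, so
Lemma~\ref{lem-step} gives
\[
\tv{\Gamma^{(n)}\tilde P-\Gamma^{(n)}}\le\theta_n\to0 .
\]
By Lemmas~\ref{lem-doeblin} and~\ref{lem-Ysmall}(ii), $\tilde P$ has a unique
stationary distribution $\Gamma^\star$, and
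$\tv{\Gamma^{(n)}-\Gamma^\star}\to0$.

\emph{Recurrence.} Fix $\by$. Choose $R$ so large that $\Gamma^\star(B_R)>0$
and $B_R$ contains the support of $\tilde P(\by,\cdot)$. By
Lemma~\ref{lem-Ysmall}(ii),
$\Gamma^\star=\Gamma^\star\tilde P^m\ge c\,\Gamma^\star(B_R)\,\sL_R$. By
Lemma~\ref{lem-Ysmall}(i), it follows that
$\tilde P(\by,\cdot)\le M\Gamma^\star$ for some finite $M$. Applying
$\tilde P$ repeatedly gives $\tilde P^t(\by,\cdot)\le M\Gamma^\star$ for all
$t\ge1$. These laws are therefore tight, and Lemma~\ref{lem-harris} applies.

\emph{Paths.} For $0\le t\le T$, let $\rho_t$ be the law of a path that
follows the stationary process $\bY^{(n)}(\cdot)$ up to time $t$, and then
moves according to $\tilde P$ up to time $T$. The constructions of $\rho_t$
and $\rho_{t+1}$ differ in one step only. Conditioning on
$\bQ(0),\ldots,\bQ(t)$ gives $\tv{\rho_{t+1}-\rho_t}\le\theta_n$. Now $\rho_T$
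is the law of the path of $\bY^{(n)}(\cdot)$, and $\rho_0$ is that of
$\bY^\star(\cdot)$ started from $\Gamma^{(n)}$. So the two laws in the
statement are at distance at most
$T\theta_n+\tv{\Gamma^{(n)}-\Gamma^\star}$, which tends to zero.
\end{proof}

It remains to prove smoothness. Only Lemmas~\ref{lem-drift}
and~\ref{lem-balance} are needed for this.

\begin{proof}[Proof of Theorem~\ref{th-smooth}]
The first inequality is Markov's. For the second, note that
$\bz\mapsto\|\Pi(\bgamma\bz)\|+\|\bz-\Pi\bz\|$ is a norm on $\R^N$. Indeed, if
it vanishes, then $\bz$ lies in $\bnu_\perp$ and $\bgamma\bz$ is orthogonal to
$\bnu_\perp$, so $\sum_i\gamma_iz_i^2=0$. By the equivalence of norms,
\begin{equation}
\label{eq-norm}
\|\bz\|\le C\big(\|\Pi(\bgamma\bz)\|+\|\bz-\Pi\bz\|\big).
\end{equation}

Let $\bZ=\bG(T)-T\blambda^\star$. With all sums over $1\le t\le T$, write
$\bZ$ in two ways, the first of which comes from \eqref{eq-dynamics}:
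\begin{align}
\bZ&=\sum_t\big(\bA(t)-\blambda^{(n)}\big)
+\sum_t\big(\bU(t)+\blambda^{(n)}-\blambda^\star\big)+\bQ(1)-\bQ(T+1),
\label{eq-Z1}\\
\bZ&=\sum_t\big(\bS(t)-\bmu^{k(t)}\big)
+\sum_t\big(\bmu^{k(t)}-\blambda^\star\big).
\label{eq-Z2}
\end{align}
In each line, the first sum consists of bounded martingale differences. Its
second moment is at most $CT$, so its expected norm is at most $C\sqrt T$.

Apply the map $\bz\mapsto\Pi(\bgamma\bz)$ to \eqref{eq-Z1}. The second sum
contributes at most $CT\epsilon_n$ to the expected norm, by
Lemma~\ref{lem-balance}. The last two terms become $\bY(1)-\bY(T+1)$, which
contributes at most $C$, by Lemma~\ref{lem-drift}.

Apply the map $\bz\mapsto\bz-\Pi\bz$ to \eqref{eq-Z2}. It annihilates every
term of the second sum with $k(t)\in\Ks$. The other terms contribute at most
$CT\epsilon_n$, by Lemma~\ref{lem-balance}.

By \eqref{eq-norm}, $\E\|\bZ\|\le C(\sqrt T+T\epsilon_n)$. Dividing by $T$
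completes the proof.
\end{proof}

\end{document}
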